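\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cqc}{C_{\mathrm{qc}}}
\newcommand{\Cq}{C_{\mathrm{q}}}
\newcommand{\Cloc}{C_{\mathrm{loc}}}

\begin{document}

\title{Quantum Markov Processes in Three Parameters\\(Dilations and Undecidability)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No algorithm decides whether a quantum Markov process with three parameters
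has a dilation, even if the process consists of three commuting symmetric
Markov chains on a finite set. We prove this by showing that, for a natural
class of processes, a dilation exists exactly when an associated Bell
correlation has a commuting operator model. We also find a semigroup of
completely positive maps that has a dilation but no strong dilation, which
answers a question of Shalit and Skeide.

\textbf{2020 Subject Classification} Primary: 46L55, 46L57, 81S22.
Secondary: 46L08, 47A20, 60J27, 81P40, 03D35.
\end{abstract}

\section{Introduction}

Let $\mathbb{S}$ be $\mathbb{N}^{d}$ or $\mathbb{R}_{+}^{d}$. By a
\emph{quantum Markov process with $d$ parameters} we mean a pointwise
$\sigma$-weakly continuous semigroup $\{P_{t}\}_{t\in\mathbb{S}}$ of normal,
unital, completely positive (ucp) maps on a von Neumann algebra $\M$, with
$P_{0}=\id$. A \emph{dilation} $(\R,\alpha,p)$ of a semigroup of completely
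positive maps consists of a unital $C^{\ast}$-algebra $\R$, a semigroup
$\{\alpha_{t}\}_{t\in\mathbb{S}}$ of $\ast$-endomorphisms of $\R$, and a
projection $p$ with $p\R p=\M$, such that
\[
P_{t}(x)=p\alpha_{t}(x)p,\qquad x\in\M.
\]
The dilation is \emph{strong} if
\[
P_{t}(pzp)=p\alpha_{t}(z)p,\qquad z\in\R.
\]
This is automatic when the $P_{t}$ are unital, since then
$\alpha_{t}(p)\geq p$. We speak of an \emph{$E_{0}$-dilation} if $\R$ is a von
Neumann algebra and the $\alpha_{t}$ are normal, unital and continuous in $t$.
It is \emph{full} if $p$ has central support $1$.

When the process preserves a faithful normal tracial state $\tau$, there is a
second standard notion \cite{Ku}. A \emph{reversible dilation} is a tracial
von Neumann algebra $(\R,\tau)\supseteq(\M,\tau)$ with a continuous, trace
preserving action $\alpha$ of $\mathbb{Z}^{d}$, respectively
$\mathbb{R}^{d}$, such that $P_{t}=\mathbb{E}_{\M}\alpha_{t}|_{\M}$ for
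$t\in\mathbb{S}$. We call it \emph{classical} if $\R$ is commutative.

With one parameter, an $E_{0}$-dilation always exists, by the work of Bhat
\cite{Bh96}, Bhat and Skeide \cite{BS}, and Muhly and Solel \cite{MS}. Muhly
and Solel present this as a counterpart of Sz.-Nagy's dilation theorem, and
the theory has since followed that of commuting contractions. The counterpart
of And\^{o}'s theorem for two commuting maps is due to Bhat \cite{Bh98} and
Solel \cite{So}, and Shalit \cite{Sh} treated pairs of strongly commuting
semigroups. With three parameters there are counterexamples
\cite{ShSo,SS11,SS}, and the problem becomes to tell which processes can be
dilated. Shalit and Skeide \cite{SS} showed that a full dilation exists if and
only if a certain subproduct system embeds in a product system, but this
provides no way to test for the embedding.

The main result of this paper is that no test exists. \emph{There is no
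algorithm which, given the generators of three commuting symmetric Markov
chains on a finite set, with rational rates, decides whether the resulting
process has a dilation.} The same holds for $E_{0}$-dilations, for full
$E_{0}$-dilations and for reversible dilations. It also holds for Lindblad
generators on full matrix algebras. If algebraic entries are allowed, it holds
for matrices of one fixed size (Theorem \ref{main}).

We reach this by solving the dilation problem exactly for a class of
processes. In the commutative case a state is a pair $(a,b)$ of letters from a
finite alphabet. The first chain redraws $a$ uniformly, the second redraws $b$
uniformly, and the third is any stochastic matrix $\Phi$ that commutes with
these two. Commutation says that $\Phi$ carries no signal between the two
letters, in either direction of time. We prove that a dilation exists if and
only if
\[
\Phi\big((a,b),(a',b')\big)=\langle\psi,E_{aa'}F_{bb'}\psi\rangle,
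\]
where $\psi$ is a unit vector, $(E_{aa'})$ and $(F_{bb'})$ are matrices of
positive operators with all row and column sums equal to $1$, and every
$E_{aa'}$ commutes with every $F_{bb'}$. Each no-signalling Bell correlation
can be written as such a $\Phi$. The process then has a classical dilation, a
dilation of finite multiplicity, or an arbitrary dilation exactly when the
correlation is local, finite dimensional quantum, or of commuting operator
type, respectively (Theorem \ref{dictionary}). So Bell's theorem and the
solution of Tsirelson's problem become statements about dilations, and
undecidability follows from Slofstra's theorem on nonlocal games \cite{Sl}. As
a by-product we obtain a semigroup with a dilation but no strong dilation
(Corollary \ref{weak}). Shalit and Skeide single out the existence of such a
semigroup as the most prominent problem left open in \cite{SS}.

Several of our tools come from earlier work. The modules $\alpha_{t}(p)\R p$
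and their distinguished vectors are studied in \cite{SS}, and our passage to
continuous time is a form of the exponentiation used there. Enlarging a
partial isometry to a unitary flip is And\^{o}'s device, as used in
\cite{Bh98,So}. Localizable maps were introduced in \cite{BGNP}; the
bistochastic commuting operator version that we need is of the kind studied in
\cite{BHTT}. The new step is to extract two commuting $C^{\ast}$-algebras from
an arbitrary dilation. A dilation directly supplies only two commuting
non-selfadjoint algebras, and we use the mean ergodic theorem to find enough
selfadjoint operators in their strong closures.

Section 2 proves the criterion in discrete time. Section 3 constructs
dilations in continuous time. Section 4 encodes Bell correlations and draws
the consequences.

Inner products are linear in the second variable, $\omega_{\psi}$ is the
vector state of $\psi$, and $\mathbb{E}_{\M}$ is the trace preserving
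conditional expectation onto $\M$. A map $P$ is \emph{symmetric} if
$\tau(P(x)y)=\tau(xP(y))$. The generating maps of a semigroup over
$\mathbb{N}^{d}$ are written $P_{1},\dots,P_{d}$, and $|s|=s_{1}+\dots+s_{d}$.

\section{Dilations of Three Commuting Maps}

In this section $\N$ is a finite dimensional $C^{\ast}$-algebra with a
faithful tracial state $\tau$. We put $\M=\N\otimes\N$, $\M_{1}=\N\otimes1$
and $\M_{2}=1\otimes\N$, and we write $\tau$ for $\tau\otimes\tau$ as well.
The maps that redraw one factor are
\[
D_{1}(x\otimes y)=\tau(x)\,1\otimes y,\qquad
D_{2}(x\otimes y)=\tau(y)\,x\otimes1 .
\]

\begin{definition}
A ucp map $\Phi$ on $\M$ is \emph{localizable} if there are a Hilbert space
$L$, a unit vector $\psi\in L$, mutually commuting unital $C^{\ast}$-algebras
$\A_{1},\A_{2}\subseteq B(L)$, and ucp maps $\Phi_{i}:\N\to\N\otimes\A_{i}$
such that, for $x,y\in\N$,
\begin{align}
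(\tau\otimes\id)\Phi_{i}(x)&=\tau(x)1,\label{marginal}\\
\Phi(x\otimes y)&=(\id\otimes\id\otimes\omega_{\psi})
\big(\Phi_{1}(x)_{13}\Phi_{2}(y)_{23}\big).\label{model}
\end{align}
The subscripts indicate positions in $\N\otimes\N\otimes B(L)$. These data are
called a \emph{model} of $\Phi$.
\end{definition}

We may always take $L$ separable, by passing to the algebras generated by the
coefficients of the $\Phi_{i}$ and to the cyclic subspace of $\psi$. The next
lemma produces a model from two contractions that commute with each other, but
not necessarily with each other's adjoints.

\begin{lemma}
\label{ergodic}
Let $\Phi$ be a ucp map on $\M$. Let $\lambda$ be a unital
$\ast$-representation and $\rho$ a unital $\ast$-antirepresentation of $\M$ on
a Hilbert space $K$, with commuting ranges. Let $T_{1},T_{2}$ be commuting
contractions on $K$ that fix a unit vector $\psi$, and let $\Pi_{i}$ be the
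projection onto the fixed space of $T_{i}$. Suppose that, for
$\{i,j\}=\{1,2\}$,
\begin{enumerate}
\item[(a)] $\langle\psi,\lambda(z)\rho(w)\psi\rangle=\tau(\Phi(z)w)$ for
$z,w\in\M$;
\item[(b)] $T_{i}$ commutes with $\lambda(\M_{j})$ and $\rho(\M_{j})$;
\item[(c)] $\Pi_{i}\lambda(x)\Pi_{i}=\Pi_{i}\rho(x)\Pi_{i}=\tau(x)\Pi_{i}$ for
$x\in\M_{i}$.
\end{enumerate}
Then $\Phi$ has a model on $L=\Pi_{1}\Pi_{2}K$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $\Pi_{i}$ is the strong limit of the Ces\`{a}ro
means of the powers of $T_{i}$. Hence $\Pi_{i}$ commutes with $\Pi_{j}$,
$\lambda(\M_{j})$ and $\rho(\M_{j})$. Let $\mathcal{B}_{i}$ be the
$C^{\ast}$-algebra generated by $\Pi_{i}$, $\lambda(\M_{i})$ and
$\rho(\M_{i})$. Then $\mathcal{B}_{1}$ and $\mathcal{B}_{2}$ commute. The
corner $\Pi_{i}\mathcal{B}_{i}\Pi_{i}$ therefore leaves $L$ invariant, and we
let $\A_{i}$ be its restriction to $L$.

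Write $\lambda_{i},\rho_{i}$ for the restrictions of $\lambda,\rho$ to
$\M_{i}\cong\N$. By (c), the formula $Y_{i}(w\otimes\eta)=\rho_{i}(w)\eta$
defines an isometry $Y_{i}:L^{2}(\N,\tau)\otimes L\to K$. It intertwines right
multiplication by $\N$ with $\rho_{i}$. So
$\Phi_{i}(x):=Y_{i}^{\ast}\lambda_{i}(x)Y_{i}$ commutes with right
multiplication, and $\Phi_{i}$ is a ucp map into $\N\otimes B(L)$. Its
coefficients are
\[
\big(\tau(\,\cdot\,w)\otimes\id\big)\Phi_{i}(x)
=\Pi_{i}\lambda_{i}(x)\rho_{i}(w)\Pi_{i}|_{L}=:A_{i}(x,w),\qquad w\in\N.
\]
These lie in $\A_{i}$, so $\Phi_{i}$ maps into $\N\otimes\A_{i}$. Taking $w=1$
and using (c) gives (\ref{marginal}). Finally, $\mathcal{B}_{1}$ and
$\mathcal{B}_{2}$ commute and $\psi\in L$, so
\[
\langle\psi,A_{1}(x,w)A_{2}(y,v)\psi\rangle
=\langle\psi,\lambda(x\otimes y)\rho(w\otimes v)\psi\rangle
=\tau\big(\Phi(x\otimes y)(w\otimes v)\big).
\]
Since $w$ and $v$ are arbitrary, this is (\ref{model}).
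\end{proof}

With continuous time in view, we allow the first two maps to be lazy. In the
next two propositions, $\Phi$ is a ucp map commuting with $D_{1}$ and $D_{2}$,
$0<\varepsilon\leq1$, and $\{P_{s}\}_{s\in\mathbb{N}^{3}}$ is generated by
\begin{equation}
P_{1}=(1-\varepsilon)\id+\varepsilon D_{1},\qquad
P_{2}=(1-\varepsilon)\id+\varepsilon D_{2},\qquad P_{3}=\Phi.\label{lazy}
\end{equation}
For $\{i,j\}=\{1,2\}$ the map $P_{i}$ is symmetric, fixes $\M_{j}$ pointwise,
and satisfies
\begin{equation}
P_{i}(x)-x=\varepsilon(\tau(x)1-x),\qquad x\in\M_{i}.\label{relax}
\end{equation}

\begin{proposition}
\label{necessary}
If $\{\kappa^{|s|}P_{s}\}$ has a strong dilation $(\R,\alpha,p)$ for some
$0<\kappa\leq1$, then $\Phi$ is localizable. If $\alpha_{3}(p)\R p$ is finite
dimensional, then $\Phi$ has a model with $\dim L<\infty$.
\end{proposition}

\begin{proof}
Put $\xi_{k}=\kappa^{-1/2}\alpha_{k}(p)p$ for $k=1,2,3$. Since the dilation is
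strong, $p\alpha_{l}(1-p)p=0$, and so $\alpha_{l}(zp)p=\alpha_{l}(z)p$ for all
$z\in\R$. Hence
$\alpha_{l}(\xi_{k})\xi_{l}=\kappa^{-1}\alpha_{l}\alpha_{k}(p)p$. We obtain
\begin{equation}
\xi_{k}^{\ast}\xi_{k}=p,\qquad
\xi_{k}^{\ast}\alpha_{k}(z)\xi_{k}=P_{k}(pzp),\qquad
\alpha_{l}(\xi_{k})\xi_{l}=\alpha_{k}(\xi_{l})\xi_{k}.\label{unit}
\end{equation}

Let $K_{0}$ be the GNS space of the state $z\mapsto\tau(pzp)$ of $\R$, with
cyclic vector $\Omega=p\Omega$. Because $\tau$ is a trace,
$\rho(w)z\Omega=zw\Omega$ defines a unital $\ast$-antirepresentation of $\M$
that commutes with $\R$. For $i=1,2$ put
\[
S_{i}z\Omega=\alpha_{i}(z)\xi_{i}\Omega,\qquad z\in\R.
\]
By (\ref{unit}) and the symmetry of $P_{i}$, for $z,z'\in\R$ and $w\in\M$,
\[
\langle S_{i}z\Omega,\rho(w)S_{i}z'\Omega\rangle
=\tau\big(P_{i}(pz^{\ast}z'p)w\big)
=\langle z\Omega,\rho(P_{i}(w))z'\Omega\rangle .
\]
Thus $S_{i}$ is a well defined isometry, and
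\begin{equation}
S_{i}^{\ast}\rho(w)S_{i}=\rho(P_{i}(w)),\qquad
S_{i}z=\alpha_{i}(z)S_{i},\qquad S_{1}S_{2}=S_{2}S_{1}.\label{S}
\end{equation}
The last identity comes from the last identity in (\ref{unit}).

Let $K=\alpha_{3}(p)K_{0}$. This subspace reduces $\rho$, and it is finite
dimensional if $\alpha_{3}(p)\R p$ is. Put
\[
\lambda(x)=\alpha_{3}(x)|_{K},\qquad\psi=\xi_{3}\Omega,\qquad
T_{i}=S_{i}^{\ast}\alpha_{3}(\xi_{i})|_{K}.
\]
The operator $\alpha_{3}(\xi_{i})$ is isometric on $K$. Also
$\alpha_{3}(p)S_{i}^{\ast}\alpha_{3}(\xi_{i})
=S_{i}^{\ast}\alpha_{3}(\alpha_{i}(p)\xi_{i})=S_{i}^{\ast}\alpha_{3}(\xi_{i})$.
So $T_{i}$ is a contraction of $K$ into itself. By (\ref{S}),
\[
T_{1}T_{2}=S_{1}^{\ast}S_{2}^{\ast}\,
\alpha_{3}\big(\alpha_{2}(\xi_{1})\xi_{2}\big)|_{K},
\]
which is unchanged when the indices $1$ and $2$ are exchanged. Moreover
\[
\alpha_{3}(\xi_{i})\psi=\alpha_{i}(\xi_{3})\xi_{i}\Omega=S_{i}\psi,
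\]
so $T_{i}\psi=\psi$. It remains to check conditions (a)--(c) of Lemma
\ref{ergodic}.

Condition (a) is the second identity in (\ref{unit}) for $k=3$.

For (b), let $y\in\M_{j}$ and $v=\alpha_{i}(y)\xi_{i}-\xi_{i}y$. Then
\[
v^{\ast}v=P_{i}(y^{\ast}y)-P_{i}(y^{\ast})y-y^{\ast}P_{i}(y)+y^{\ast}y=0,
\]
so $\alpha_{i}(y)\xi_{i}=\xi_{i}y$. It follows that, on $K$,
\[
T_{i}\lambda(y)=S_{i}^{\ast}\alpha_{i}(\alpha_{3}(y))\alpha_{3}(\xi_{i})
=\lambda(y)T_{i}.
\]
It also follows that
$S_{i}\rho(y)z\Omega=\alpha_{i}(z)\xi_{i}y\Omega=\rho(y)S_{i}z\Omega$. As
$\rho(\M_{j})$ is selfadjoint, it commutes with $S_{i}^{\ast}$ too, and hence
with $T_{i}$.

For (c), let $T_{i}\eta=\eta$. The vectors $S_{i}\eta$ and
$\alpha_{3}(\xi_{i})\eta$ have norm $\|\eta\|$ and inner product
$\|\eta\|^{2}$, so they are equal. For $x\in\M_{i}$ we therefore have
\begin{align*}
\langle\eta,\lambda(x)\eta\rangle
&=\langle S_{i}\eta,\alpha_{3}(\alpha_{i}(x))S_{i}\eta\rangle
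=\langle\eta,\alpha_{3}(\xi_{i}^{\ast}\alpha_{i}(x)\xi_{i})\eta\rangle
=\langle\eta,\lambda(P_{i}(x))\eta\rangle,\\
\langle\eta,\rho(x)\eta\rangle
&=\langle\alpha_{3}(\xi_{i})\eta,\rho(x)\alpha_{3}(\xi_{i})\eta\rangle
=\langle S_{i}\eta,\rho(x)S_{i}\eta\rangle
=\langle\eta,\rho(P_{i}(x))\eta\rangle.
\end{align*}
By (\ref{relax}), both numbers equal $\tau(x)\|\eta\|^{2}$. This proves (c).
\end{proof}

\begin{proposition}
\label{necessaryrev}
If $\{P_{s}\}$ has a reversible dilation, then $\Phi$ is localizable. If it
has a classical dilation, then $\Phi$ has a model in which $\A_{1}$ and
$\A_{2}$ are commutative.
\end{proposition}

\begin{proof}
Let $K=L^{2}(\R,\tau)$ and $\psi=1$. Let $\lambda(x)$ be left multiplication
by $\alpha_{3}(x)$, let $\rho(x)$ be right multiplication by $x$, and let
$T_{i}$ be the unitary induced by $\alpha_{i}$. Condition (a) of Lemma
\ref{ergodic} is clear. If $y\in\M_{j}$, then
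$\mathbb{E}_{\M}\alpha_{i}(y)=y$ and $\|\alpha_{i}(y)\|_{2}=\|y\|_{2}$. So
$\alpha_{i}$ fixes $y$ and $\alpha_{3}(y)$, which gives (b).

Let $\mathbb{E}_{i}$ be the expectation onto the fixed algebra of
$\alpha_{i}$; it commutes with $\alpha_{3}$. Compression by $\Pi_{i}$ turns
left or right multiplication by $z$ into left or right multiplication by
$\mathbb{E}_{i}(z)$. If $x\in\M_{i}$ and $\tau(x)=0$, then (\ref{relax}) gives
\[
\|\mathbb{E}_{i}(x)\|_{2}^{2}
=\lim_{m}\frac{1}{m}\sum_{n<m}\tau(x^{\ast}P_{i}^{n}(x))=0 .
\]
This proves (c). If $\R$ is commutative, the algebras $\A_{i}$ constructed in
Lemma \ref{ergodic} consist of multiplication operators.
\end{proof}

For the converse we build a product system. We work with correspondences over
$\M$, as in \cite{BS}, rather than over $\M'$, as in \cite{MS}. The following
lemma is known \cite{SS}. We recall the construction because we need to
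identify its modules.

\begin{lemma}
\label{product}
Let $E_{1},E_{2},E_{3}$ be $W^{\ast}$-correspondences over $\M$, and let
$\xi_{i}\in E_{i}$ satisfy $\langle\xi_{i},\xi_{i}\rangle=1$. For $i<j$ let
$u_{ij}:E_{i}\otimes E_{j}\to E_{j}\otimes E_{i}$ be an isomorphism of
correspondences taking $\xi_{i}\otimes\xi_{j}$ to $\xi_{j}\otimes\xi_{i}$.
Suppose that, on $E_{1}\otimes E_{2}\otimes E_{3}$,
\begin{equation}
(u_{23}\otimes1)(1\otimes u_{13})(u_{12}\otimes1)
=(1\otimes u_{12})(u_{13}\otimes1)(1\otimes u_{23}).\label{braid}
\end{equation}
Then the process generated by the maps
$\langle\xi_{i},\,\cdot\,\xi_{i}\rangle$ has a full $E_{0}$-dilation in which
$\alpha_{s}(p)\R p$ is isomorphic to
$E(s):=E_{1}^{\otimes s_{1}}\otimes E_{2}^{\otimes s_{2}}\otimes
E_{3}^{\otimes s_{3}}$.
\end{lemma}

\begin{proof}
Sorting tensor factors by means of the $u_{ij}^{-1}$ gives isomorphisms
$E(s)\otimes E(t)\to E(s+t)$. By (\ref{braid}) this multiplication is
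associative \cite{FS}. The vectors
$\xi(s)=\xi_{1}^{\otimes s_{1}}\otimes\xi_{2}^{\otimes s_{2}}\otimes
\xi_{3}^{\otimes s_{3}}$ satisfy $\xi(s)\xi(t)=\xi(s+t)$.

Let $\mathcal{X}$ be the self-dual completion of the inductive limit of the
right modules $E(r)$ under the isometries $\eta\mapsto\xi(t)\eta$, and let
$\xi\in\mathcal{X}$ be the common image of the $\xi(r)$. Multiplication
induces unitaries $V_{s}:\mathcal{X}\otimes E(s)\to\mathcal{X}$ with
$V_{s}(\xi\otimes\xi(s))=\xi$. On $\R=\mathcal{L}(\mathcal{X})$ the maps
$\alpha_{s}(z)=V_{s}(z\otimes1)V_{s}^{\ast}$ form a semigroup of normal unital
endomorphisms. The projection $p$ onto $\xi\M$ has central support $1$,
$p\R p\cong\M$, and
\[
\langle\xi,\alpha_{s}(z)\xi\rangle
=\langle\xi(s),\langle\xi,z\xi\rangle\xi(s)\rangle .
\]
Finally, $\alpha_{s}(p)\R p\cong\alpha_{s}(p)\mathcal{X}=V_{s}(\xi\otimes E(s))$.
\end{proof}

We say that a dilation over $\mathbb{N}^{3}$ has \emph{finite multiplicity} if
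every $\alpha_{s}(p)\R p$ is finite dimensional.

\begin{theorem}
\label{criterion}
Let $\Phi$ be a ucp map on $\M$ commuting with $D_{1}$ and $D_{2}$, and let
$\{P_{s}\}$ be generated by $D_{1},D_{2},\Phi$. The following are equivalent:
\begin{enumerate}
\item $\{P_{s}\}$ has a full $E_{0}$-dilation;
\item $\{P_{s}\}$ has a dilation;
\item $\{\kappa^{|s|}P_{s}\}$ has a strong dilation for some $0<\kappa\leq1$;
\item $\Phi$ is localizable.
\end{enumerate}
Further, $\{P_{s}\}$ has a dilation of finite multiplicity if and only if
$\Phi$ has a model with $\dim L<\infty$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (2) implies (3). In view of Proposition
\ref{necessary}, it remains to construct a full $E_{0}$-dilation from a model,
with finite multiplicity when $\dim L<\infty$.

Let $H=L^{2}(\N,\tau)$, with orthonormal basis $h_{1},\dots,h_{k}$ and matrix
units $e_{mn}\in B(H)$. Let $G=H\otimes\N$ be the correspondence over $\N$ in
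which $\N$ acts on the left on $H$ and on the right on $\N$. The vector
$\gamma=1\otimes1$ generates $G$ as a bimodule, and
$\langle\gamma,x\gamma\rangle=\tau(x)1$.

Fix $i\in\{1,2\}$ and extend $\Phi_{i}$ to $B(H)$ by composing it with a
conditional expectation onto $\N$. The matrix $(\Phi_{i}(e_{mn}))$ is
positive, so it equals $r^{\ast}r$ for some $r\in M_{k}(\N\otimes\A_{i})$. Put
\[
\zeta_{i}=\sum_{l,n}\delta_{l}\otimes h_{n}\otimes r_{ln}
\in\mathbb{C}^{k}\otimes G\otimes\A_{i}.
\]
Then $\langle\zeta_{i},x\zeta_{i}\rangle=\Phi_{i}(x)$ for $x\in\N$, the inner
product taking values in $\N\otimes\A_{i}$.

Let $Z=\mathbb{C}^{k}\otimes(G\otimes_{\N}G)$. Tensoring the $G$-component of
$\zeta_{i}$ with $\gamma$, on the left or on the right, gives vectors
$\gamma\otimes\zeta_{i}$ and $\zeta_{i}\otimes\gamma$ in $Z\otimes\A_{i}$. By
(\ref{marginal}),
\begin{align*}
\langle\gamma\otimes\zeta_{i},x(\gamma\otimes\zeta_{i})\rangle
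&=\Phi_{i}(\tau(x)1)=\tau(x)1,\\
\langle\zeta_{i}\otimes\gamma,x(\zeta_{i}\otimes\gamma)\rangle
&=1\otimes(\tau\otimes\id)\Phi_{i}(x)=\tau(x)1.
\end{align*}
So there are isometric bimodule maps $J,J':G\otimes\A_{i}\to Z\otimes\A_{i}$
taking $\gamma\otimes1$ to $\gamma\otimes\zeta_{i}$ and to
$\zeta_{i}\otimes\gamma$, respectively. They are adjointable, since their
domain is a finitely generated free right module. Hence $w=J'J^{\ast}$ is a
partial isometry and a bimodule map, and it takes $\gamma\otimes\zeta_{i}$ to
$\zeta_{i}\otimes\gamma$.

Let $F$ be the direct sum of two copies of $\mathbb{C}^{k}\otimes G$, and
regard $\zeta_{i}$ as lying in the first summand of $F\otimes\A_{i}$. Both
$G\otimes_{\N}F$ and $F\otimes_{\N}G$ are canonically $Z\oplus Z$. The
operator
\[
U_{i}=\begin{pmatrix}w&1-ww^{\ast}\\1-w^{\ast}w&w^{\ast}\end{pmatrix}
\]
is a unitary element of
$\mathrm{Hom}(G\otimes_{\N}F,F\otimes_{\N}G)\otimes\A_{i}$, where
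$\mathrm{Hom}$ denotes the finite dimensional space of bimodule maps. It
satisfies
\begin{equation}
U_{i}(\gamma\otimes\zeta_{i})=\zeta_{i}\otimes\gamma.\label{flip}
\end{equation}

Write $\boxtimes$ for the external tensor product of two correspondences over
$\N$, which is a correspondence over $\M$. Put
\[
E_{1}=G\boxtimes\N,\qquad E_{2}=\N\boxtimes G,\qquad
E_{3}=(F\boxtimes F)\otimes L .
\]
Let $\xi_{1}=\gamma\boxtimes1$ and $\xi_{2}=1\boxtimes\gamma$. Writing
$\zeta_{1}=\sum f_{m}\otimes a_{m}$ and $\zeta_{2}=\sum g_{n}\otimes b_{n}$,
let
\[
\xi_{3}=\sum_{m,n}(f_{m}\boxtimes g_{n})\otimes a_{m}b_{n}\psi .
\]
Then $\langle\xi_{i},\,\cdot\,\xi_{i}\rangle=D_{i}$ for $i=1,2$. Since
$\A_{1}$ and $\A_{2}$ commute, (\ref{model}) gives
$\langle\xi_{3},\,\cdot\,\xi_{3}\rangle=\Phi$.

Both $E_{1}\otimes E_{2}$ and $E_{2}\otimes E_{1}$ are $G\boxtimes G$, and we
let $u_{12}$ be the identity. Let
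\[
u_{13}:\big((G\otimes_{\N}F)\boxtimes F\big)\otimes L\longrightarrow
\big((F\otimes_{\N}G)\boxtimes F\big)\otimes L
\]
be $U_{1}$, acting on the first external factor and on $L$. Likewise, let
$u_{23}$ be $U_{2}$, acting on the second external factor and on $L$. By
(\ref{flip}) and the relations $a_{m}b_{n}=b_{n}a_{m}$, each $u_{ij}$ takes
$\xi_{i}\otimes\xi_{j}$ to $\xi_{j}\otimes\xi_{i}$. On
\[
E_{1}\otimes E_{2}\otimes E_{3}
=\big((G\otimes_{\N}F)\boxtimes(G\otimes_{\N}F)\big)\otimes L,
\]
the two sides of (\ref{braid}) are $U_{2}U_{1}$ and $U_{1}U_{2}$. These agree,
because the two operators act on different external factors and act on $L$
through commuting algebras. Lemma \ref{product} now gives the dilation. If $L$
is finite dimensional, so is every $E(s)$.
\end{proof}

\section{Dilations in Continuous Time}

A process in discrete time becomes a process in continuous time when each of
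its maps is applied at the jumps of an independent Poisson process. Dilations
can be treated in the same way.

\begin{lemma}
\label{poisson}
Let $P_{1},\dots,P_{d}$ be commuting normal ucp maps on a von Neumann algebra,
and let $r_{1},\dots,r_{d}>0$. If $\{P_{s}\}_{s\in\mathbb{N}^{d}}$ has an
$E_{0}$-dilation, a full $E_{0}$-dilation, a reversible dilation or a
classical dilation, then
\[
\widehat{P}_{t}=\exp\Big(\sum_{i}r_{i}t_{i}(P_{i}-\id)\Big),\qquad
t\in\mathbb{R}_{+}^{d},
\]
has a dilation of the same kind.
\end{lemma}

\begin{proof}
Let $n(t)=(n_{1}(t_{1}),\dots,n_{d}(t_{d}))$, where the $n_{i}$ are
independent Poisson processes of rates $r_{i}$. Then $\widehat{P}_{t}$ is the
expectation of $P_{n(t)}$.

Suppose that $(\R,\alpha,p)$ is an $E_{0}$-dilation, and let $\mathcal{P}$ be
the $L^{2}$-space of the processes $n_{i}$ on $[0,\infty)$. Cutting the $i$th
process at time $t_{i}$ gives a factorization
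$\mathcal{P}\cong\mathcal{P}_{t}\otimes\mathcal{P}$. The maps
$\sigma_{t}(b)=1\otimes b$ form a continuous semigroup of endomorphisms of
$B(\mathcal{P})$, namely a tensor product of CCR flows. Let $e_{t,s}$ be
multiplication by the indicator of $\{n(t)=s\}$. For fixed $t$ these
projections have sum $1$ and commute with the range of $\sigma_{t}$. So
\[
\widehat{\alpha}_{t}(z)=\sum_{s\in\mathbb{N}^{d}}(1\otimes e_{t,s})
(\alpha_{s}\otimes\sigma_{t})(z)
\]
defines a normal unital endomorphism of
$\R\overline{\otimes}B(\mathcal{P})$. The semigroup law follows from
\[
\sum_{s+s'=m}e_{t,s}\sigma_{t}(e_{t',s'})=e_{t+t',m}.
\]
Each term of the series is strongly continuous in $t$, and the series
converges strongly, uniformly on bounded sets of $t$. Let
$\widehat{p}=p\otimes e$, where $e$ is the projection onto the constant
function $\mathbf{1}$. Then
\[
\widehat{p}\,\widehat{\alpha}_{t}(z\otimes b)\,\widehat{p}
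=\widehat{P}_{t}(pzp)\otimes\omega_{\mathbf{1}}(b)e .
\]
Thus we have an $E_{0}$-dilation, and it is full if the given one is.

For a reversible dilation, take two-sided Poisson processes on a probability
space $\Sigma$, and let $\vartheta$ be the translation action of
$\mathbb{R}^{d}$ on $\Sigma$. Then $n$ is a $\mathbb{Z}^{d}$-valued cocycle
for $\vartheta$. The required action on $L^{\infty}(\Sigma)\overline{\otimes}\R$
is $(\widehat{\alpha}_{t}f)(\omega)=\alpha_{n(t,\omega)}(f(\vartheta_{t}\omega))$.
This algebra is commutative if $\R$ is.
\end{proof}

We return to $\M=\N\otimes\N$. In continuous time, a model of a symmetric map
also yields a reversible dilation. The copies of $\N$ produced by successive
redrawings will be taken free, which allows a model with noncommuting
coefficients to act on all of them at once; compare \cite{KS}. The use of
operator valued semicircular elements to dilate symmetric semigroups appears
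in \cite{Da}, and the use of ultraproducts in \cite{Ar}.

\begin{proposition}
\label{reversible}
Let $\Phi$ be a symmetric, localizable ucp map commuting with $D_{1}$ and
$D_{2}$. Then the process
\begin{equation}
\widehat{P}_{t}=\exp\big(t_{1}(D_{1}-\id)+t_{2}(D_{2}-\id)
+t_{3}(\Phi-\id)\big),\qquad t\in\mathbb{R}_{+}^{3},\label{hat}
\end{equation}
has a reversible dilation.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the full unital free product, and $\mathcal{F}$ the
tracial von Neumann free product, of copies $\iota_{k}(\N)$,
$k\in\mathbb{Z}$, of $(\N,\tau)$. Put
$\mathcal{Q}=\mathcal{F}\overline{\otimes}\mathcal{F}$ and identify $\M$ with
$\iota_{0}(\N)\otimes\iota_{0}(\N)$. Let $\alpha_{1}$ and $\alpha_{2}$ be the
free shifts on the two factors of $\mathcal{Q}$. Then
\begin{equation}
\mathbb{E}_{\M}\alpha_{1}^{m}\alpha_{2}^{n}|_{\M}=D_{1}^{m}D_{2}^{n},\qquad
m,n\geq0.\label{shifts}
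\end{equation}

We first extend $\Phi$ to $\mathcal{Q}$. A reduced word is a product
$\iota_{k_{1}}(x_{1})\cdots\iota_{k_{n}}(x_{n})$ in which $\tau(x_{l})=0$ and
consecutive indices differ. Boca's theorem \cite{Bo} says that ucp maps from
the free factors into a common $C^{\ast}$-algebra extend to a ucp map on
$\mathcal{C}$ that is multiplicative along reduced words. Apply it to the maps
$(\iota_{k}\otimes\id)\Phi_{i}$ to obtain
$\beta_{i}:\mathcal{C}\to\mathcal{F}\otimes\A_{i}$. By (\ref{marginal}),
$\beta_{i}$ takes a reduced word to a sum of reduced words with the same
indices and with coefficients in $\A_{i}$. Since $\A_{1}$ and $\A_{2}$
commute,
\[
\Theta(x\otimes y)=(\id\otimes\id\otimes\omega_{\psi})
\big(\beta_{1}(x)_{13}\beta_{2}(y)_{23}\big)
\]
defines a trace preserving ucp map
$\mathcal{C}\otimes_{\max}\mathcal{C}\to\mathcal{Q}$. For $b\geq0$ in
$\mathcal{Q}$, the functional $\tau(\Theta(\cdot)b)$ is dominated by
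$\|b\|\tau$. Hence $\Theta$ induces a normal ucp map of $\mathcal{Q}$, which
we also call $\Theta$.

This map extends $\Phi$ and commutes with $\alpha_{1}$ and $\alpha_{2}$. It
commutes with $\mathbb{E}_{\M}$ because it preserves the indices of words. Its
adjoint $\Theta^{\dagger}$ with respect to $\tau$ is therefore a ucp extension
of $\Phi^{\dagger}=\Phi$. So $\eta=(\Theta+\Theta^{\dagger})/2$ is a symmetric
normal ucp extension of $\Phi$ commuting with $\alpha_{1}$ and $\alpha_{2}$.

By \cite{Shl}, there is a tracial von Neumann algebra generated by
$\mathcal{Q}$ and selfadjoint elements $s_{k}$, $k\in\mathbb{Z}$, that are
free over $\mathcal{Q}$, each being $\mathcal{Q}$-valued semicircular with
$\mathbb{E}_{\mathcal{Q}}(s_{k})=0$ and
$\mathbb{E}_{\mathcal{Q}}(s_{k}xs_{k})=\eta(x)$. Their joint distribution is
determined by $\eta$. Hence $\alpha_{1}$ and $\alpha_{2}$ extend to trace
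preserving automorphisms fixing every $s_{k}$, and there is a trace preserving
automorphism $\sigma$ that fixes $\mathcal{Q}$ and sends $s_{k}$ to $s_{k+1}$.
For $\delta>0$ let
\[
u=e^{i\delta s_{0}},\qquad\alpha_{3}=\mathrm{Ad}\,u\circ\sigma,\qquad
\Psi_{\delta}(x)=\mathbb{E}_{\mathcal{Q}}(uxu^{\ast})\quad(x\in\mathcal{Q}).
\]
The three $\alpha_{i}$ commute. By freeness,
$\mathbb{E}_{\mathcal{Q}}(uyu^{\ast})=\Psi_{\delta}(\mathbb{E}_{\mathcal{Q}}(y))$
for $y$ in the algebra generated by $\mathcal{Q}$ and $s_{1},s_{2},\dots$.
Induction gives $\mathbb{E}_{\mathcal{Q}}\alpha_{3}^{n}=\Psi_{\delta}^{n}$ on
$\mathcal{Q}$. So the triple $\alpha_{1},\alpha_{2},\Psi_{\delta}$ on
$\mathcal{Q}$ has a reversible dilation. By Lemma \ref{poisson}, so has
\[
Q_{t}^{\delta}=\exp\big(t_{1}(\alpha_{1}-\id)+t_{2}(\alpha_{2}-\id)
+t_{3}\delta^{-2}(\Psi_{\delta}-\id)\big).
\]
Expanding $u$ shows that
$\Psi_{\delta}=\id+\delta^{2}(\eta-\id)+O(\delta^{3})$ in norm. Together with
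(\ref{shifts}), this gives
$\mathbb{E}_{\M}Q_{t}^{\delta}(x)\to\widehat{P}_{t}(x)$ for $x\in\M$ as
$\delta\to0$.

Take the tracial ultraproduct of these dilations along $\delta=1/n$. It
carries a trace preserving action $\widehat{\alpha}$ of $\mathbb{R}^{3}$, with
$\mathbb{E}_{\M}\widehat{\alpha}_{t}|_{\M}=\widehat{P}_{t}$ for
$t\in\mathbb{R}_{+}^{3}$. For such $t$ and for $x\in\M$,
\[
\|\widehat{\alpha}_{t}(x)-x\|_{2}^{2}
=2\,\mathrm{Re}\,\tau\big(x^{\ast}(x-\widehat{P}_{t}(x))\big)\to0
\qquad(t\to0).
\]
Every small $t\in\mathbb{R}^{3}$ is a difference of two small elements of
$\mathbb{R}_{+}^{3}$, so $t\mapsto\widehat{\alpha}_{t}(x)$ is
$\|\cdot\|_{2}$-continuous on $\mathbb{R}^{3}$. The action is therefore
continuous on the von Neumann algebra generated by all the
$\widehat{\alpha}_{t}(\M)$, and this algebra is the required dilation.
\end{proof}

\section{Correlations and Undecidability}

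Let $X$ be a finite set of inputs and let $\Gamma=(\mathbb{Z}/2)^{m}$ be the
set of outputs. A \emph{correlation} is a family of probability distributions
$c(\cdot,\cdot|x,y)$ on $\Gamma\times\Gamma$, indexed by $x,y\in X$. It is
\emph{no-signalling} if its marginals have the form $c_{1}(a|x)$ and
$c_{2}(b|y)$. It belongs to $\Cqc$ if
\begin{equation}
c(a,b|x,y)=\langle\psi,E_{a}^{x}F_{b}^{y}\psi\rangle,\label{qc}
\end{equation}
where $\psi$ is a unit vector, the $E_{a}^{x}$ and $F_{b}^{y}$ are positive
operators with $\sum_{a}E_{a}^{x}=\sum_{b}F_{b}^{y}=1$, and each $E_{a}^{x}$
commutes with each $F_{b}^{y}$. It belongs to $\Cq$ if the Hilbert space can
be taken finite dimensional, and to $\Cloc$ if all the operators can be taken
to commute. The set $\Cloc$ is the convex hull of the deterministic
correlations. Both $\Cloc$ and $\Cqc$ are closed, and in both cases the
operators may be taken to be projections \cite{Fr}.

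We say that $c$ \emph{avoids $0$} if $c(a,b|x,y)=0$ whenever $a=0$ or $b=0$. A
correlation with arbitrary finite input and output sets can be brought into
this form by repeating inputs and naming the outputs by nonzero elements of
$\Gamma$. This does not affect membership in any of the three sets.

Put $A=X\times\Gamma$. From now on, $\N$ is either $B(\ell^{2}(A))$ or its
diagonal subalgebra $\ell^{\infty}(A)$, with the normalized trace. Let
$K_{x,a}$ be the selfadjoint partial isometry that sends $\delta_{x,g}$ to
$\delta_{x,g+a}$ and vanishes on $\delta_{x',g}$ for $x'\neq x$. The map
$\theta_{x,a}(z)=K_{x,a}zK_{x,a}$ preserves $\N$. For a no-signalling
correlation $c$ put
\[
\Phi_{c}=\sum_{x,y,a,b}c(a,b|x,y)\,\theta_{x,a}\otimes\theta_{y,b}.
\]
In the commutative case, this is the chain that moves from
$((x,g),(y,h))$ to $((x,g+a),(y,h+b))$ with probability $c(a,b|x,y)$.

In the other direction, let $f_{a}$ be the projection onto
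$\ell^{2}(X\times\{a\})$. To a ucp map $\Phi$ on $\M$ we assign the
correlation
\[
c[\Phi](a,b|x,y)=\big\langle\delta_{x,0}\otimes\delta_{y,0},
\Phi(f_{a}\otimes f_{b})\,\delta_{x,0}\otimes\delta_{y,0}\big\rangle .
\]
Then $c[\Phi_{c}^{n}]=c^{\ast n}$ for $n\geq0$, where the convolution is taken
on $\Gamma\times\Gamma$ for each pair $(x,y)$.

\begin{lemma}
\label{encode}
The map $\Phi_{c}$ is ucp, is symmetric, and commutes with $D_{1}$ and
$D_{2}$. If $c$ has a representation (\ref{qc}), then $\Phi_{c}$ has a model
on the same Hilbert space. If a ucp map $\Phi$ has a model, then $c[\Phi]$ has
a representation (\ref{qc}) with $E_{a}^{x}\in\A_{1}$ and
$F_{b}^{y}\in\A_{2}$.
\end{lemma}

\begin{proof}
Each $\theta_{x,a}$ is completely positive and symmetric, and
$\theta_{x,a}(1)$ is the projection onto $\ell^{2}(\{x\}\times\Gamma)$. So
$\Phi_{c}$ is ucp and symmetric. Since $c$ is no-signalling,
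\[
\Phi_{c}(1\otimes w)=1\otimes\sum_{y,b}c_{2}(b|y)\theta_{y,b}(w).
\]
Thus $\Phi_{c}$ preserves $\M_{2}$. Being symmetric, it commutes with the
orthogonal projection $D_{1}$ onto $\M_{2}$. The same argument applies to
$D_{2}$.

Given (\ref{qc}), the maps
\[
\Phi_{1}(z)=\sum_{x,a}\theta_{x,a}(z)\otimes E_{a}^{x},\qquad
\Phi_{2}(z)=\sum_{y,b}\theta_{y,b}(z)\otimes F_{b}^{y}
\]
are ucp and satisfy (\ref{marginal}) and (\ref{model}). Given a model of
$\Phi$, take $E_{a}^{x}=(\omega_{\delta_{x,0}}\otimes\id)\Phi_{1}(f_{a})$ and
$F_{b}^{y}=(\omega_{\delta_{y,0}}\otimes\id)\Phi_{2}(f_{b})$.
\end{proof}

In continuous time, a dilation gives information about
\[
c_{t}:=c\big[e^{t(\Phi_{c}-\id)}\big]
=e^{-t}\sum_{n\geq0}\frac{t^{n}}{n!}\,c^{\ast n}
\]
rather than about $c$. When $c$ avoids $0$, each party can detect a single
jump, and we can recover $c$ by conditioning.

\begin{lemma}
\label{condition}
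Suppose that $c$ avoids $0$. If $c_{t}\in\Cqc$ for all $t>0$, then $c\in\Cqc$.
The same holds for $\Cloc$.
\end{lemma}

\begin{proof}
Represent $c_{t}$ as in (\ref{qc}) by projections, and fix $x_{0}\in X$. The
number $\|(E_{0}^{x}-F_{0}^{y})\psi\|^{2}$ is the probability under $c_{t}$
that exactly one output is $0$. Only the terms with $n\geq2$ contribute to it,
so it is at most $t^{2}$. Hence $\|(E_{0}^{x}-E_{0}^{x_{0}})\psi\|\leq2t$. Put
$\psi'=t^{-1/2}(1-E_{0}^{x_{0}})\psi$. For all $a,b,x,y$ we have
\[
\|E_{a}^{x}F_{b}^{y}(1-E_{0}^{x})\psi\|^{2}=t\,c(a,b|x,y)+O(t^{2}),
\]
because the left side is $c_{t}(a,b|x,y)$ if $a\neq0$ and is zero if $a=0$. It
follows that
\[
\|E_{a}^{x}F_{b}^{y}\psi'\|^{2}=c(a,b|x,y)+O(t^{1/2}).
\]
Summing over $a$ and $b$ gives $\|\psi'\|\to1$ as $t\to0$. So the correlations
defined by the same projections and the vectors $\psi'/\|\psi'\|$ converge to
$c$. Both sets are closed, and the lemma follows.
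\end{proof}

Let $P^{c}$ be the process over $\mathbb{N}^{3}$ generated by
$D_{1},D_{2},\Phi_{c}$, and let $\widehat{P}^{c}$ be the process (\ref{hat})
over $\mathbb{R}_{+}^{3}$ with $\Phi=\Phi_{c}$.

\begin{theorem}
\label{dictionary}
Let $c$ be a no-signalling correlation.
\begin{enumerate}
\item The process $P^{c}$ has a dilation if and only if it has a full
$E_{0}$-dilation, and this happens if and only if $c\in\Cqc$. It has a
dilation of finite multiplicity if and only if $c\in\Cq$.
\item Suppose that $c$ avoids $0$. Then each of the following is equivalent to
$c\in\Cqc$: $\widehat{P}^{c}$ has a dilation; $\widehat{P}^{c}$ has a full
$E_{0}$-dilation; $\widehat{P}^{c}$ has a reversible dilation.
\item Let $\N=\ell^{\infty}(A)$. Then $P^{c}$ has a classical dilation if and
only if $c\in\Cloc$. If $c$ avoids $0$, the same holds for $\widehat{P}^{c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
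(1) This follows from Theorem \ref{criterion} and Lemma \ref{encode}.

(2) If $c\in\Cqc$, then $\widehat{P}^{c}$ has a full $E_{0}$-dilation by (1)
and Lemma \ref{poisson}, and a reversible dilation by Proposition
\ref{reversible}. Conversely, take a dilation or a reversible dilation, fix
$t>0$, and restrict to the times generated by $(1,0,0)$, $(0,1,0)$ and
$(0,0,t)$. The restricted process has the form (\ref{lazy}), with
$\varepsilon=1-e^{-1}$ and $\Phi=e^{t(\Phi_{c}-\id)}$. This map is localizable
by Proposition \ref{necessary} or Proposition \ref{necessaryrev}. So
$c_{t}\in\Cqc$ by Lemma \ref{encode}, and $c\in\Cqc$ by Lemma \ref{condition}.

(3) Necessity follows in the same way from the second assertion of Proposition
\ref{necessaryrev}. Now let $c\in\Cloc$. There is a probability measure on the
finite set $\Lambda$ of pairs $(u,v)$ of functions $X\to\Gamma$ under which
$(u(x),v(y))$ has law $c(\cdot,\cdot|x,y)$. Let $\pi_{u}$ be the permutation
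$(x,g)\mapsto(x,g+u(x))$ of $A$. Give
$A^{\mathbb{Z}}\times A^{\mathbb{Z}}\times\Lambda^{\mathbb{Z}}$ the product
measure, with $A$ uniform, and consider three transformations. The first two
shift the first and the second sequence. The third reads the zeroth entry
$(u,v)$ of the last sequence, applies $\pi_{u}$ to every entry of the first
sequence and $\pi_{v}$ to every entry of the second, and shifts the last
sequence. These transformations are invertible, preserve the measure, and
commute. Identify $\M$ with the functions of the zeroth entries of the first
two sequences. Integrating over the last sequence, and then over the remaining
entries, shows that the induced action satisfies
$\mathbb{E}_{\M}\alpha_{s}|_{\M}=D_{1}^{s_{1}}D_{2}^{s_{2}}\Phi_{c}^{s_{3}}$.
Lemma \ref{poisson} gives the statement in continuous time.
\end{proof}

The inequalities of Bell and Tsirelson now give sharp thresholds for the
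existence of dilations.

\begin{corollary}
\label{chsh}
Let $X=\Gamma=\{0,1\}$ and
$c(a,b|x,y)=\frac14\big(1+v(-1)^{a+b+xy}\big)$, where $0\leq v\leq1$. The
commuting symmetric stochastic $16\times16$ matrices $D_{1},D_{2},\Phi_{c}$
have a classical dilation if and only if $v\leq1/2$. They have an
$E_{0}$-dilation if and only if $v\leq1/\sqrt{2}$.
\end{corollary}

\begin{proof}
These are the ranges of $v$ for which $c\in\Cloc$ and $c\in\Cqc$
\cite{CHSH,Ts}.
\end{proof}

\begin{corollary}
There are three commuting symmetric stochastic matrices $D_{1},D_{2},\Phi$
that have a full $E_{0}$-dilation, and a neighbourhood of $\Phi$ containing no
$\Phi'$ for which $D_{1},D_{2},\Phi'$ have a dilation of finite multiplicity.
\end{corollary}

\begin{proof}
By \cite{JNVWY} there is a $c\in\Cqc$ outside the closure of $\Cq$. Take
$\Phi=\Phi_{c}$. If $D_{1},D_{2},\Phi'$ have a dilation of finite
multiplicity, then $c[\Phi']\in\Cq$ by Theorem \ref{criterion} and Lemma
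\ref{encode}. Since $c[\Phi']$ depends continuously on $\Phi'$, such a map
$\Phi'$ cannot be close to $\Phi$.
\end{proof}

By Theorem \ref{criterion}, multiplying the maps by a constant does not remove
the obstruction to a strong dilation. It does remove the obstruction to a
dilation, and this answers the question of Shalit and Skeide.

\begin{corollary}
\label{weak}
There is a semigroup over $\mathbb{N}^{3}$ of completely positive contractions
on $M_{16}(\mathbb{C})$ that has a dilation by normal endomorphisms of a type
I factor, but has no strong dilation.
\end{corollary}

\begin{proof}
Take $c$ as in Corollary \ref{chsh} with $v=1$, and take $\N=B(\ell^{2}(A))$,
so that $\M=B(H)$ with $\dim H=16$. Since $c\notin\Cqc$, the semigroup
$\{64^{-|s|}P_{s}^{c}\}$ has no strong dilation.

Let $W$ be the direct product of three free monoids, each on countably many
letters. Write $e$ for its identity and $d(w)\in\mathbb{N}^{3}$ for the triple
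of lengths of $w\in W$. Let $V_{w}$ be left translation by $w$ on
$\ell^{2}(W)\otimes H$, or on a direct sum of copies of this space. The
isometries $V_{w}$ with $d(w)=s$ have orthogonal ranges, and
\[
\alpha_{s}(z)=\sum_{d(w)=s}V_{w}zV_{w}^{\ast}
\]
is a semigroup of normal endomorphisms. For each $s\neq0$ choose a Kraus
decomposition $P_{s}^{c}(x)=\sum_{d(w)=s}b_{w}xb_{w}^{\ast}$. Define maps
$H\to\ell^{2}(W)\otimes H$ by
\[
j_{0}h=\delta_{e}\otimes h,\qquad
j_{s}h=\delta_{e}\otimes h+\sum_{d(w)=s}\delta_{w}\otimes b_{w}^{\ast}h
\quad(s\neq0).
\]
Then $j_{s}^{\ast}j_{s}=2$ for $s\neq0$. For $w\neq e$, the operator
$j_{s}^{\ast}V_{w}j_{s}$ is $b_{w}$ if $d(w)=s$ and is $0$ otherwise. Put
$m_{s}=8^{-|s|}$ for $s\neq0$, and
\[
m_{0}=1-2\sum_{s\neq0}m_{s}=1-2\big((8/7)^{3}-1\big)=5/343 .
\]
Then $uh=(m_{s}^{1/2}j_{s}h)_{s}$ defines an isometry of $H$ into
$K=\bigoplus_{s}\ell^{2}(W)\otimes H$, and
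$u^{\ast}V_{w}u=8^{-|d(w)|}b_{w}$ for $w\neq e$. Therefore
$u^{\ast}\alpha_{s}(uxu^{\ast})u=64^{-|s|}P_{s}^{c}(x)$, and
$(B(K),\alpha,uu^{\ast})$ is a dilation.
\end{proof}

Undecidability rests on two results about linear systems over $\mathbb{Z}/2$.
In the game of such a system, the first party receives an equation and returns
a solution of it, and the second receives a variable and returns a value. A
correlation is \emph{perfect} if the two answers agree with certainty whenever
the variable occurs in the equation. The \emph{solution group} $\mathcal{G}$
has a generator $g_{j}$ for each variable and a central generator $J$, all of
square $1$. The $g_{j}$ occurring in any one equation commute, and their
product is $J^{b}$, where $b$ is the right side of the equation.

Cleve, Liu and Slofstra \cite{CLS} proved that $\Cqc$ contains a perfect
correlation if and only if $J\neq1$. In that case one is obtained on
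$\ell^{2}(\mathcal{G})$ from the vector
$\psi=(\delta_{1}-\delta_{J})/\sqrt{2}$, the two parties measuring left and
right translation by the $g_{j}$. Slofstra \cite{Sl} proved that no algorithm
decides, from the linear system, whether $\Cqc$ contains a perfect
correlation.

For matrices of fixed size we also use the theorem of Fu, Miller and Slofstra
\cite{FMS}: there are fixed input and output sets for which no algorithm
decides whether a correlation with real algebraic entries lies in $\C_{\mathrm{qc}}$.

\begin{theorem}
\label{main}
Fix any one of the following properties of a quantum Markov process: having a
dilation, having an $E_{0}$-dilation, having a full $E_{0}$-dilation, or
having a reversible dilation. No algorithm decides, from three commuting
generators $L_{1},L_{2},L_{3}$ with rational entries, whether
$\exp(t_{1}L_{1}+t_{2}L_{2}+t_{3}L_{3})$ has that property. This is so within
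each of the following classes:
\begin{enumerate}
\item generators of symmetric Markov chains on a finite set;
\item symmetric Lindblad generators on a full matrix algebra.
\end{enumerate}
For the first three properties, the same holds in discrete time, both for
three commuting symmetric stochastic matrices and for three commuting
symmetric ucp maps on a full matrix algebra. If real algebraic entries are
allowed, all these problems are undecidable for matrices of one fixed size.
\end{theorem}

\begin{proof}
The maps $D_{1}$, $D_{2}$ and $\Phi_{c}$ are computable from $c$, and their
entries are rational linear combinations of $1$ and the entries of $c$. The
generators $D_{1}-\id$, $D_{2}-\id$ and $\Phi_{c}-\id$ belong to the first
class when $\N=\ell^{\infty}(A)$ and to the second when $\N=B(\ell^{2}(A))$.
The no-signalling condition is decidable and is necessary for membership in
$\Cqc$, and we may relabel outputs so that $c$ avoids $0$. By Theorem
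\ref{dictionary}, an algorithm for any one of the stated problems would
therefore decide whether $c\in\Cqc$. The size of the matrices depends only on
the input and output sets, so the last assertion follows from \cite{FMS}.

It remains to see that membership in $\Cqc$ is undecidable for rational $c$.
Take a linear system with $r$ variables, and suppose that $J\neq1$. In the
perfect correlation described above, each probability has the form
$\langle\psi,Q\psi\rangle$, where $Q$ is a product of at most $r+1$ factors
$(1\pm T)/2$ and each $T$ is a left or right translation. A product of such
translations has expectation $0$ or $\pm1$ in $\psi$. So all the entries of
this correlation lie in $2^{-r-1}\mathbb{Z}$.

There are finitely many perfect correlations with entries in
$2^{-r-1}\mathbb{Z}$, and they can be listed from the system. The set $\Cqc$
contains a perfect correlation if and only if it contains one from this list.
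A membership test for rational correlations would thus contradict \cite{Sl}.
\end{proof}

\begin{remark}
\upshape
The theorem holds for every $d\geq3$, since adjoining parameters that act
trivially does not affect any of the properties. For $E_{0}$-dilations of
Markov chains, the number three cannot be lowered. Two commuting generators
have the form $r(P_{1}-\id)$ and $r(P_{2}-\id)$, with $P_{1},P_{2}$ commuting
stochastic matrices. These have a dilation by normal endomorphisms \cite{So},
which become unital after cutting by the invariant projection
$\sup_{s}\alpha_{s}(p)$. Lemma \ref{poisson} then gives an $E_{0}$-dilation in
continuous time.

For the chains $\widehat{P}^{c}$ used in the proof, the existence of a
\emph{classical} dilation is decidable by linear programming, by Theorem
\ref{dictionary}(3). So although these chains are commutative, the
undecidability comes from allowing the dilating algebra to be noncommutative.
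\end{remark}

\end{document}
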